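\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[left=1.2in,right=1.2in]{geometry}
\def\R{\mathbb R}
\def\p{\mathbb P}
\def\cV{\mathcal V}
\def\cD{\mathcal D}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cM{\mathcal M}
\def\cF{\mathcal F}
\def\cU{\mathcal U}
\def\d{\partial}
\def\urho{\underline\rho}
\renewcommand\div{{\rm div}\,}
\renewcommand\Re{{\rm Re}\,}
\renewcommand\Im{{\rm Im}\,}
\newcommand{\with}{\quad\hbox{with}\quad}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Inhomogeneous Navier-Stokes equations with unbounded density]
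{Global unique solutions for the 2D inhomogeneous Navier-Stokes equations with unbounded density: the optimal condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the density may be for the inhomogeneous incompressible Navier-Stokes system in $\R^2$ to have a unique global solution for every initial velocity of finite energy.

Let $\rho_0^*$ be the nonincreasing rearrangement of the initial density, and assume that all its powers are integrable near $0$. We prove global existence, and uniqueness among all finite energy solutions, provided
$$\int_0^1\frac{ds}{s\,\rho_0^*(s)}=\infty.$$
No smallness is needed, and the density may vanish on a set of finite measure. We then show that this condition is optimal: below any profile for which the integral converges, there is a density for which uniqueness fails, with an initial velocity that is arbitrarily small in the critical space $\dot B^{-1+2/p}_{p,1}(\R^2)$.

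Uniqueness comes from a Lagrangian stability estimate with an explicit dependence on the maximum of the density. Nonuniqueness comes from the instability of a vortex in a finely layered fluid.
\end{abstract}
\maketitle

\section*{Introduction}

The subject of this paper is the Cauchy problem in $\R^2$ for a viscous incompressible fluid with variable density $\rho\geq0$, velocity $u$ and pressure $P$:
$$\left\{\begin{aligned}
&\rho_t+u\cdot\nabla\rho=0,\\
&\rho(u_t+u\cdot\nabla u)-\Delta u+\nabla P=0,\qquad \div u=0,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.\eqno(INS)$$
The equations control two quantities. The first is the kinetic energy:
\begin{equation}\label{eq:energy}
\norm{\sqrt\rho\,u(t)}_{L_2}^2+2\int_0^t\norm{\nabla u}_{L_2}^2\,d\tau\leq\norm{\sqrt{\rho_0}\,u_0}_{L_2}^2.
\end{equation}
The second is the nonincreasing rearrangement of the density,
$$\rho^*(s):=\inf\bigl\{M\geq0:\ |\{\rho>M\}|\leq s\bigr\},$$
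which does not depend on time. The global weak solutions of Kazhikhov \cite{Kaz}, Simon \cite{Simon} and Lions \cite{Lions} are built on these two facts. Moreover, for all $\lambda,M>0$, the system is invariant under
\begin{equation}\label{eq:scaling}
(\rho,u)(t,x)\longmapsto (M^{-1}\rho,\,M\lambda u)(M\lambda^2t,\lambda x).
\end{equation}
This transformation multiplies the energy by $M$. Hence $L_2(\R^2)$ is critical for the velocity as long as the density is bounded, whereas the energy is supercritical if the density grows at small scales.
\medbreak
Global uniqueness was first obtained for smooth positive densities by Ladyzhenskaya and Solonnikov \cite{LS}. Merely bounded densities were treated by Paicu, Zhang and Zhang \cite{PZZ} and, with vacuum, by Danchin and Mucha \cite{DM}, for velocities of subcritical regularity. The critical level was reached by Danchin and Wang \cite{DW}. Their two-dimensional theorem provides a unique global solution if
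\begin{equation}\label{eq:DW}
\norm{\rho_0-1}_{L_\infty}<c\ll1\andf u_0\in\dot B^{-1+2/p}_{p,1}(\R^2),\quad 1<p<2.
\end{equation}
Danchin \cite{Dan25} then allowed large variations of the density. Hao, Shao, Wei and Zhang \cite{HSWZ} proved uniqueness for all $u_0\in L_2(\R^2)$ when $\rho_0$ is bounded and bounded away from zero. For a patch surrounded by vacuum, critical velocities have been handled by \v Skondri\'c and Violini \cite{SV} and by Violini \cite{Vio}.

All these works need an upper bound on $\rho_0$. The only global uniqueness result without it that we know of is due to Adogbo and Mucha \cite{AM}. It concerns densities in a particular subset of the Yudovich class, and velocities of subcritical regularity.
\medbreak
Our goal is to find the exact size condition on $\rho_0$ that can replace the first half of \eqref{eq:DW}. It turns out to be an Osgood condition on $\rho_0^*$, of the kind that Yudovich \cite{Yud} imposed on the vorticity of a perfect fluid. Under this condition, the second half of \eqref{eq:DW} may be relaxed to finiteness of the energy. When it is violated, uniqueness may fail even for small velocities in the space of \eqref{eq:DW}.

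\section{Tools, results and strategy}\label{s:results}

We write $\norm\cdot_p$ for the norm of $L_p(\R^2)$, $\p$ for the Leray projector, $\cV$ for the space of divergence free fields in $H^1(\R^2)$, and $\cV'$ for its dual. We set $\dot u:=u_t+u\cdot\nabla u$. On Lagrangian quantities, the dot is the time derivative.

Our data will always satisfy
\begin{gather}
\label{eq:H1}
\rho_0\geq0,\quad\ \rho_0^*\in L_r(0,1)\ \hbox{ for all }r<\infty,\quad\ |\{\rho_0<\urho\}|<\infty\ \hbox{ for some }\urho\in(0,1],\\
\label{eq:H2}
u_0\in L_2(\R^2),\qquad\div u_0=0,\qquad\sqrt{\rho_0}\,u_0\in L_2(\R^2).
\end{gather}
For $q\geq0$, put $\Theta(q):=\max(1,\rho_0^*(e^{-q}))$. Since $|\{\rho_0>\Theta(q)\}|\leq e^{-q}$, the H\"older and Chebyshev inequalities give, for $1\leq r<\infty$,
\begin{equation}\label{eq:tail}
\norm{(\rho_0-\Theta(q))_+}_r\leq C_re^{-q/(2r)}\andf\Theta(q)\leq C_re^{q/r}.
\end{equation}

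\begin{definition}
A \emph{finite energy solution} on $[0,T]$ is a pair $(\rho,u)$ with
$$0\leq\rho\in L_\infty(0,T;L_2+L_\infty),\qquad u\in L_2(0,T;\cV),\qquad\sqrt\rho\,u\in L_\infty(0,T;L_2),$$
such that $\rho$ is a distributional solution of $\rho_t+\div(\rho u)=0$ with initial value $\rho_0$ and, for all divergence free $\varphi\in C_c^\infty(\R^2)$ and almost all $t$,
\begin{equation}\label{eq:weak}
\int\rho u(t)\cdot\varphi=\int\rho_0u_0\cdot\varphi+\int_0^t\!\!\int(\rho u\otimes u-\nabla u):\nabla\varphi.
\end{equation}
It is \emph{global} if this holds for all finite $T$.
\end{definition}
The energy inequality is not part of the definition. Here is our main result.

\begin{theorem}\label{thm:main}
Let $(\rho_0,u_0)$ satisfy \eqref{eq:H1}, \eqref{eq:H2} and
\begin{equation}\label{eq:osgood}
\int_0^1\frac{ds}{s\,\rho_0^*(s)}=\infty,\qquad\hbox{that is,}\qquad\int_0^\infty\frac{dq}{\Theta(q)}=\infty.
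\end{equation}
Then $(INS)$ has a global finite energy solution, and it is the only finite energy solution on any interval $[0,T]$. It satisfies \eqref{eq:energy} for almost all $t$, and $u\in L_\infty(\tau,\infty;H^1)$ for all $\tau>0$. If $u_0\in H^1$, one may take $\tau=0$.
\end{theorem}

Condition \eqref{eq:osgood} cannot be weakened.

\begin{theorem}\label{thm:sharp}
Let $m:(0,1]\to(0,\infty)$ be nonincreasing, with $\int_0^1\frac{ds}{s\,m(s)}<\infty$. Let $1<p<2$ and $\delta>0$. There exist data satisfying \eqref{eq:H1} and \eqref{eq:H2}, smooth away from the origin, with $u_0$ compactly supported,
$$\inf\rho_0>0,\qquad\rho_0^*\leq m\ \hbox{ on }(0,1],\qquad\norm{u_0}_{\dot B^{-1+2/p}_{p,1}}+\norm{\sqrt{\rho_0}\,u_0}_2\leq\delta,$$
for which $(INS)$ has two distinct global finite energy solutions, both satisfying \eqref{eq:energy} for almost all $t$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains the existence and uniqueness assertions of the two-dimensional theorem of \cite{DW}, and the uniqueness for bounded positive densities in \cite{HSWZ}. It applies to every $\rho_0\geq0$ such that $\norm{\rho_0-1}_q\leq Cq\log q$ for $q\geq2$. In particular, $\rho_0-1$ may belong to $H^1(\R^2)$ or to $L_2\cap BMO$. In the scale $\rho_0^*(s)\leq C\log^b(e/s)$, the two theorems say that uniqueness holds for all data if and only if $b\leq1$.

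We do not claim that the Lipschitz and maximal regularity bounds obtained in \cite{DW} under \eqref{eq:DW} extend to our data, and we do not address the three-dimensional case.
\end{remark}

Four standard facts will be used throughout. First, by the DiPerna-Lions theory \cite{DL}, the velocity of a finite energy solution has a flow $X(t)$, which is measure preserving and essentially invertible, and $\rho(t)\circ X(t)=\rho_0$. Second, the inequality $\norm v_4^2\leq C\norm v_2\norm{\nabla v}_2$ implies
\begin{equation}\label{eq:poincare}
\norm v_2\leq C(\norm{\sqrt\rho\,v}_2+\norm{\nabla v}_2),\qquad v\in H^1,
\end{equation}
with $C$ depending only on $\urho$ and $|\{\rho<\urho/2\}|$. Third,
\begin{equation}\label{eq:holder}
\norm{\rho u\otimes u}_2\leq\norm{\sqrt\rho\,u}_2^{1/2}\norm{\sqrt\rho\,u}_6^{3/2}\leq C\norm{\rho^*}_{L_6(0,1)}^{3/4}\norm{\sqrt\rho\,u}_2^{1/2}\norm u_{H^1}^{3/2}.
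\end{equation}
The right-hand side is in $L_{4/3}(0,T)$. So \eqref{eq:weak} extends to $\varphi\in\cV$, and $\rho u$ has a representative in $C^{1/4}([0,T];\cV')$. Fourth, the div-curl lemma of \cite{CLMS} and the embedding $\dot H^1\hookrightarrow BMO$ give
\begin{equation}\label{eq:divcurl}
\Bigl|\int\nabla\pi\cdot(v\cdot\nabla\phi)\Bigr|\leq C\norm{\nabla\pi}_2\norm{\nabla v}_2\norm{\nabla\phi}_2,\qquad v\in\cV,\quad\phi\in\cV\cap H^2.
\end{equation}

Let us describe the proofs. For uniqueness, we compare a given solution with a smooth one whose density is truncated at height $M=\Theta(q)$. By \eqref{eq:tail}, the error is a power of $e^{-q}$. The main task is to show that it is amplified by no more than $\exp(CM\int\norm{\nabla u}_2^2\,dt)$, with an \emph{absolute} constant $C$. Since the density contrast is unbounded, Desjardins' inequality \cite{Des} would put an extra logarithm in the exponent and spoil the threshold. We avoid it by comparing the two velocities along trajectories, as Hoff did for compressible flows \cite{Hoff}, by measuring the difference of momenta in $\cV'$, and by using the trilinear estimate of Proposition \ref{p:trilinear}. The truncation level is then lowered each time the amplification becomes comparable to the gain. Condition \eqref{eq:osgood} says that this procedure outlasts any finite amount of dissipation.

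For Theorem \ref{thm:sharp}, we take a density of size $\vartheta(r)$ and a circular velocity of size $N^2/(r\vartheta(r))$, where $r=|x|$ and $\vartheta$ varies slowly. The Reynolds number is then $N^2$ at all small scales, while the energy is finite exactly when $\int_0dr/(r\vartheta)$ converges. We modulate the density so as to create a centrifugal Rayleigh-Taylor instability at every scale (see \cite{Sipp} for this mechanism in a single vortex). The idea of turning a scale invariant instability into nonuniqueness is due to Jia and \v Sver\'ak \cite{JS}; see also Vishik \cite{Vishik} and Albritton, Bru\'e and Colombo \cite{ABC}.
\medbreak
Section \ref{s:apriori} contains the a priori estimates. Existence is proved in Section \ref{s:existence}, uniqueness in Section \ref{s:uniqueness}, and Theorem \ref{thm:sharp} in Section \ref{s:sharp}. Some bounds for circular flows are postponed to the Appendix.

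\section{A priori estimates}\label{s:apriori}

We call data \emph{regular} if the density is smooth, positive and constant outside a compact set, and if the velocity is divergence free and belongs to all the spaces $H^k$. Such data generate a global smooth solution (see \cite{Dan04}), which we call regular as well.

The first estimate is a localized form of those of \cite{HSWZ}.

\begin{proposition}\label{p:smoothing}
Let $(\rho,u)$ be a regular solution with $\rho\leq M$ and $M\int_s^{s'}\norm{\nabla u}_2^2\,dt\leq2$. Set $\tau:=t-s$ and
\begin{equation}\label{eq:defH}
H:=M\tau\norm{\sqrt\rho\,\dot u}_2^2+M\tau^2\norm{\nabla\dot u}_2^2+\tau\norm{\nabla u}_\infty^2.
\end{equation}
Then $M\tau\norm{\nabla u}_2^2\leq C$ on $[s,s']$ and $\int_s^{s'}H\,dt\leq C$, with an absolute constant $C$.
\end{proposition}
\begin{proof}
By \eqref{eq:scaling} we may assume that $M=1$. Put $y:=\norm{\nabla u}_2^2$, $z:=\norm{\sqrt\rho\,\dot u}_2$ and $\Psi:=\frac12z^2-\int P\,\d_iu^j\d_ju^i$. For $\rho\leq1$, the following inequalities hold with an absolute constant (see \cite[Section 2]{HSWZ}; the first one is from \cite{LSZ}):
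\begin{gather*}
y'+z^2\leq Cy^2,\qquad \Psi'+\tfrac12\norm{\nabla\dot u}_2^2\leq Cyz^2,\qquad\tfrac14z^2-Cy^2\leq\Psi\leq z^2+Cy^2,\\
\norm{\nabla u}_\infty^2\leq C\bigl(y^{1/2}\norm{\nabla\dot u}_2+z^2\bigr).
\end{gather*}
Multiply the first one by $\tau$. As $\int y\leq2$, Gronwall's lemma bounds $\sup\tau y$ and $\int\tau z^2$. Then multiply the second one by $\tau^2$. We have $\int\tau|\Psi|\leq C$ and $\tau^2z^2\leq4\tau^2\Psi+C$, so Gronwall's lemma bounds $\int\tau^2\norm{\nabla\dot u}_2^2$. The last inequality now bounds $\int\tau\norm{\nabla u}_\infty^2$.
\end{proof}

Next comes an $H^1$ estimate that does not involve $\norm\rho_\infty$.

\begin{proposition}\label{p:H1}
Let $(\rho,u)$ be a regular solution with $\norm{(\rho-\Theta(q))_+}_2\leq C_2e^{-q/4}$ for all $q\geq0$. There is $K$, depending only on $C_2$ and $\Theta(0)$, such that $q(t):=K+4\log(1+\norm{\nabla u(t)}_2^2)$ satisfies
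$$\int_{q(s)}^{q(t)}\frac{dq}{\Theta(q)}\leq C\int_s^t\norm{\nabla u}_2^2\,d\tau,\qquad s\leq t.$$
\end{proposition}
\begin{proof}
We keep the notation $y,z$, and let $C_0$ depend on $C_2$ and $\Theta(0)$. In dimension two, $\int\Delta u\cdot(u\cdot\nabla u)=0$. So testing the momentum equation with $\dot u$ gives
$$\tfrac12y'+z^2=-\int\nabla P\cdot(u\cdot\nabla u),\qquad\nabla P=-({\rm Id}-\p)(\rho\dot u).$$
Split $P=P^\flat+P^\sharp$ according to whether $\rho\leq2\Theta(q)$ or not in the last formula. Then
$$\norm{\nabla P^\flat}_2\leq\sqrt{2\Theta(q)}\,z,\qquad\norm{P^\sharp}_4\leq C\norm{\nabla P^\sharp}_{4/3}\leq C\norm{\rho1_{\rho>2\Theta(q)}}_2^{1/2}z\leq C_0e^{-q/8}z.$$
The same splitting with $q=0$ bounds $\Delta u=\p(\rho\dot u)$ in $L_2+L_{4/3}$, whence $\norm{\nabla u}_4\leq C_0(z+y^{1/2})$. Using \eqref{eq:divcurl} for $P^\flat$, and integrating by parts for $P^\sharp$, we obtain
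$$\tfrac12y'+z^2\leq C\sqrt{\Theta(q)}\,zy+C_0e^{-q/8}y^{1/2}z(z+y^{1/2}).$$
For $q=q(t)$ we have $e^{-q/8}y^{1/2}\leq e^{-K/8}$. If $K$ is large, it follows that $y'\leq C\Theta(q)y^2+y$, hence $q'\leq C\Theta(q)y$.
\end{proof}

The following estimate is the key to uniqueness. For a weight $a\geq0$, we write $\norm v_a:=\norm{\sqrt a\,v}_2$.

\begin{proposition}\label{p:trilinear}
Let $0\leq a\leq M$, let $X,Y$ be measure preserving, essentially invertible maps of $\R^2$, and let $\xi:=X-Y$. Assume that $\phi\in\cV$ satisfies
$$-\Delta\phi=\p\bigl((a\chi+\beta)\circ X^{-1}\bigr)\with\norm\chi_a<\infty,\quad\beta\in L_2\cap L_4.$$
Then, for all $f\in H^1$ and $\ell>0$, and with an absolute constant $C$,
\begin{multline*}
\int a\,|f(Y)|\,|\phi(X)-\phi(Y)|\\
\leq C\norm\xi_a\bigl(\norm{f(Y)}_a+\sqrt M\,\ell\norm{\nabla f}_2\bigr)\bigl(\sqrt M\norm\chi_a+\ell^{-1}\norm{\nabla\phi}_2+\ell^{1/2}\norm\beta_4\bigr).
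\end{multline*}
\end{proposition}
\begin{proof}
By homogeneity and dilation, we may take $M=\ell=1$. Let $S$ be a smooth cut-off to frequencies of size at most $1$, and let
$$\phi_2:=({\rm Id}-S)(-\Delta)^{-1}\p\bigl((a\chi)\circ X^{-1}\bigr).$$
The kernel of $\nabla({\rm Id}-S)(-\Delta)^{-1}\p$ is bounded by a multiple of $K(x):=|x|^{-1}(1+|x|)^{-3}$, which belongs to $L_{4/3}$. Hence
$$\norm{\nabla(\phi-\phi_2)}_\infty\leq C(\norm{\nabla\phi}_2+\norm\beta_4)\andf\norm{\phi_2}_\infty\leq C\norm{\phi_2}_{H^2}\leq C\norm\chi_a.$$
By the Cauchy-Schwarz inequality, this settles the contribution of $\phi-\phi_2$, and that of $\phi_2$ outside the set $E:=\{|\xi|\leq1\}$.

On $E$, we bound the difference quotient of $\phi_2$ by the local maximal function of $\nabla\phi_2$ at the two end points. The local maximal function of $K$ is at most $CK$. It is thus enough to prove, for $Z=X$ and for $Z=Y$, that
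$$\int_Ea\,|f(Y)|\,|\xi|\,g(Z)\leq C\norm\xi_a\,N_f\,\norm\chi_a,$$
where $N_f:=\norm{f(Y)}_a+\norm{\nabla f}_2$ and $g(x):=\int K(x-X(y'))\,(a|\chi|)(y')\,dy'$.

We have $\norm{f-Sf}_{H^1}\leq CN_f$ and $\norm g_4\leq C\norm\chi_a$. By H\"older's inequality, we may therefore replace $f(Y)$ by $b:=(Sf)(Y)$, which satisfies
$$\norm b_a\leq CN_f\andf|b(y)-b(y')|\leq CN_f|Y(y)-Y(y')|.$$
Let $g_1$ be the part of $g$ coming from $y'\notin E$. Since $\int_{E^c}a\leq\norm\xi_a^2$, the Hardy-Littlewood-Sobolev inequality gives
$$\norm{g_1}_4\leq C\norm{a\chi1_{E^c}}_{4/3}\leq C\norm\chi_a\norm\xi_a^{1/2}.$$
As $\norm{\sqrt a\,\xi1_E}_4\leq\norm\xi_a^{1/2}$, the contribution of $g_1$ is at most $C\norm b_a\norm\xi_a\norm\chi_a$.

There remains
$$\iint_{E\times E}(a|\xi|)(y)\,(a|\chi|)(y')\,|b(y)|\,K(Z(y)-X(y'))\,dy\,dy'.$$
For $y,y'\in E$ we have
$$|b(y)|\leq|b(y)|^{1/2}|b(y')|^{1/2}+CN_f\bigl(2+|Z(y)-X(y')|\bigr).$$
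The last term is handled by Young's inequality, since $(2+|x|)K\in L_1$. By the Hardy-Littlewood-Sobolev inequality, the first one contributes at most
$$C\norm{a\xi|b|^{1/2}}_{4/3}\norm{a\chi|b|^{1/2}}_{4/3}\leq C\norm\xi_a\norm\chi_a\norm b_a.\qedhere$$
\end{proof}

\section{Existence}\label{s:existence}

We start from a compactness statement of classical type (compare \cite[Chap. 2]{Lions}).

\begin{proposition}\label{p:compact}
Let $(\rho_n,u_n)$ be finite energy solutions on $[t_n,T]$, where $t_n\to0$. Assume that $\rho_n^*$ is bounded in every $L_r(0,1)$, $\sqrt{\rho_n}\,u_n$ in $L_\infty(L_2)$ and $u_n$ in $L_2(\cV)$. Assume also that $\rho_n(t_n)\to\rho_0$ in $L_{1,loc}$ and $\rho_nu_n(t_n)\rightharpoonup\rho_0u_0$ in $\cV'$. Then a subsequence converges to a finite energy solution $(\rho,u)$ with data $(\rho_0,u_0)$, in the following sense: $u_n\rightharpoonup u$, $\rho_n\to\rho$ in every $L_{r,loc}$ uniformly in time, and $\sqrt{\rho_n}(u_n-u)\to0$ in $L_{2,loc}((0,T]\times\R^2)$.
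\end{proposition}
\begin{proof}
Extract so that $u_n\rightharpoonup u$. The convergence of $\rho_n$ follows from the stability theorem for transport equations (\cite{DL}, \cite[Theorem 2.4]{Lions}), applied to truncations of $\rho_n$. With $v:=u_n(t)-u_n(t-\tau)$, we have
$$\int\rho_n(t)|v|^2=\bigl\langle\rho_nu_n(t)-\rho_nu_n(t-\tau),v\bigr\rangle-\int_{t-\tau}^t\!\int(\rho_nu_n)(s)\cdot\nabla\bigl(u_n(t-\tau)\cdot v\bigr)\,dx\,ds.$$
By \eqref{eq:holder}, and since $\rho_nu_n$ is bounded in $L_2(L_4)$, the integral in $t$ of the right-hand side is at most $C\tau^{1/4}$. So the averages $u_n^\tau:=\tau^{-1}\int_{t-\tau}^tu_n$ satisfy $\norm{\sqrt{\rho_n}(u_n-u_n^\tau)}_{L_2(L_2)}\leq C\tau^{1/8}$. For fixed $\tau$, they converge strongly in $L_2(L_{4,loc})$. This proves the last convergence. Together with \eqref{eq:holder}, it allows us to pass to the limit in \eqref{eq:weak}.
\end{proof}

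Let the data satisfy \eqref{eq:H1} and \eqref{eq:H2}. Let $u_{0,i}$ be a mollification of $u_0$ with $\norm{u_{0,i}-u_0}_2\leq1/i$. Let $\varrho_i$ be a sufficiently fine mollification of the function equal to $\min(\max(\rho_0,1/i),i)$ on $B(0,i)$ and to $\urho$ elsewhere. These data are regular, and
\begin{equation}\label{eq:approx}
\begin{gathered}
\varrho_i\to\rho_0\ \hbox{ a.e.},\qquad\int\varrho_i|u_{0,i}|^2\to\int\rho_0|u_0|^2,\qquad\sup_i|\{\varrho_i<\urho/2\}|<\infty,\\
\norm{(\varrho_i-M)_+}_r\leq\norm{(\rho_0-M)_+}_r\quad\hbox{for all }M\geq1,\ r\geq1.
\end{gathered}
\end{equation}
The corresponding solutions $(\rho_i,u_i)$ satisfy the energy equality. By \eqref{eq:poincare} and Proposition \ref{p:compact}, a subsequence converges to a global finite energy solution, which satisfies \eqref{eq:energy}.

Given $\tau>0$, there are times $s_i\in(0,\tau)$ with $\norm{\nabla u_i(s_i)}_2^2\leq C/\tau$. Under \eqref{eq:osgood}, Proposition \ref{p:H1} then bounds $\norm{\nabla u_i(t)}_2$ uniformly in $i$ and in $t\geq\tau$. If $u_0\in H^1$, we take $s_i=0$. In view of \eqref{eq:poincare}, this proves all of Theorem \ref{thm:main} except uniqueness.

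\section{Stability and uniqueness}\label{s:uniqueness}

\subsection{Comparison with a solution of bounded density}

Let $(\rho,u)$ be a finite energy solution on $[0,1]$, with flow $X$. Let $(\bar\rho,\bar u)$ be a regular solution on $[T_0,1]$, and let $Y(t)$ be measure preserving diffeomorphisms with $\dot Y=\bar u(t,Y)$. The function $a:=\bar\rho\circ Y$ does not depend on time. We set
$$D(t):=\norm{(\rho u-\bar\rho\bar u)(t)}_{\cV'}+\norm{(X-Y)(t)}_a.$$

\begin{proposition}\label{p:stability}
Assume that $a\leq M$ with $M\geq1$ and that, for some $\eta\in(0,1]$,
$$D(T_0)\leq\eta\andf\norm{(\rho_0-a)\dot X}_{L_2(0,1;L_2\cap L_4)}\leq\eta.$$
Then, for all $t\in[T_0,1]$,
$$D(t)\leq C_0M^2\eta^{1/8}\exp\Bigl(C_1M\int_{T_0}^t\bigl(\norm{\nabla u}_2^2+\norm{\nabla\bar u}_2^2\bigr)\,d\tau\Bigr).$$
The constant $C_1$ is absolute. The constant $C_0$ depends only on $(\rho,u)$, on $\urho$, and on upper bounds for $\norm{\sqrt{\bar\rho}\,\bar u(T_0)}_2$ and $|\{a<\urho/2\}|$.
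\end{proposition}
\begin{proof}
Put $w:=u-\bar u$, $\xi:=X-Y$, $\beta:=(\rho_0-a)\dot X$ and $\tilde\rho:=a\circ X^{-1}$. In this proof, $C$ denotes absolute constants.
\smallbreak\noindent\emph{Step 1: the functional.}
Consider the difference of the Lagrangian momenta, placed at the positions given by $X$:
$$\cM:=(\rho_0\dot X-a\dot Y)\circ X^{-1}=(a\dot\xi+\beta)\circ X^{-1}.$$
The equation for $\bar u$ reads $\int a\ddot Y\cdot\varphi(Y)=-\int\nabla\bar u:\nabla\varphi$. Together with \eqref{eq:weak}, it gives for $\varphi\in\cV$
$$\frac d{dt}\int\cM\cdot\varphi=\int\cM\cdot(u\cdot\nabla\varphi)-\int\nabla w:\nabla\varphi-\int a\ddot Y\cdot\bigl(\varphi(X)-\varphi(Y)\bigr).$$
In particular $\cM\in W^{1,1}(T_0,1;\cV')$. Let $B(t):\cV\to\cV'$ be the operator of the form $\int(\tilde\rho\,\phi\cdot\varphi+\nabla\phi:\nabla\varphi)$. It is an isomorphism by \eqref{eq:poincare}. It is absolutely continuous in time, with $\langle B'\phi,\varphi\rangle=\int\tilde\rho\,u\cdot\nabla(\phi\cdot\varphi)$. Define
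$$\phi:=B^{-1}\cM,\qquad G:=\langle\cM,\phi\rangle=\norm{\phi(X)}_a^2+\norm{\nabla\phi}_2^2,\qquad\chi:=\dot\xi-\phi(X).$$
Then $-\Delta\phi+\nabla\pi=F:=\cM-\tilde\rho\phi=(a\chi+\beta)\circ X^{-1}$. Since $G'=2\langle\cM',\phi\rangle-\langle B'\phi,\phi\rangle$, we get
\begin{equation}\label{eq:G}
\tfrac12G'=\int F\cdot(u\cdot\nabla\phi)-\int F\cdot w-\int a\,\dot{\bar u}(Y)\cdot\bigl(\phi(X)-\phi(Y)\bigr).
\end{equation}

To relate $G$ to $D$, mollify $\varphi$ at scale $\ell$. This gives
$$\norm{\varphi(X)-\varphi(Y)}_a\leq C\bigl(\ell^{-1}\norm\xi_a+\sqrt M\,\ell\bigr)\norm{\nabla\varphi}_2.$$
Optimizing in $\ell$ and using $\norm{\dot Y}_a\leq C_0$, we find
\begin{equation}\label{eq:GD}
\norm{\cM-(\rho u-\bar\rho\bar u)}_{\cV'}\leq C_0M^{1/4}\norm\xi_a^{1/2},\qquad M^{-1/2}\norm\cM_{\cV'}\leq\sqrt G\leq C_0\norm\cM_{\cV'}.
\end{equation}

\noindent\emph{Step 2: the local time scale.}
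Let $s_{-1}=s_0=T_0$ and define $s_1<s_2<\cdots$, as long as possible, by $M\int_{s_j}^{s_{j+1}}\norm{\nabla\bar u}_2^2=1$. The last interval ends at $1$ and may be incomplete. On $[s_j,s_{j+1})$, set $\tau(t):=t-s_{j-1}$, and let $H$ be the quantity \eqref{eq:defH} for $(\bar\rho,\bar u)$.

By Proposition \ref{p:smoothing}, the integral of $H$ over each interval is at most $C$. Moreover, $1\leq C(s_{j+1}-s_j)/(s_j-s_{j-1})$ for each complete interval with $j\geq1$. So $\tau$ is divided by at most $C$ at each of its jumps. The number of jumps before time $t$ is at most
$$I(t):=M\int_{T_0}^t\bigl(\norm{\nabla u}_2^2+\norm{\nabla\bar u}_2^2\bigr).$$
In particular, $e^{-CI(t)}(t-T_0)\leq\tau(t)\leq1$.
\smallbreak\noindent\emph{Step 3: the differential inequality.}
In the first term of \eqref{eq:G}, we write $F=-\Delta\phi+\nabla\pi$, integrate the Laplacian by parts, and use \eqref{eq:divcurl}:
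$$\Bigl|\int F\cdot(u\cdot\nabla\phi)\Bigr|\leq C\norm{\nabla u}_2\norm{\nabla\phi}_2\norm F_2\leq C\norm{\nabla u}_2\sqrt G\,\bigl(\sqrt M\norm\chi_a+\norm\beta_2\bigr).$$
In the second term, $w(X)=\chi+\phi(X)-(\bar u(X)-\bar u(Y))$, so that
$$-\int F\cdot w\leq-\norm\chi_a^2+\norm\chi_a\bigl(\sqrt G+\sqrt{H/\tau}\,\norm\xi_a\bigr)+\norm\beta_2\norm w_2.$$
By Proposition \ref{p:trilinear} with $\ell=\sqrt{\tau/M}$, the third term is bounded by
$$C\sqrt{H/\tau}\,\norm\xi_a\bigl(\norm\chi_a+\sqrt{G/\tau}+\norm\beta_4\bigr).$$
Finally, between the jumps of $\tau$,
$$\bigl(\tau^{-1}\norm\xi_a^2\bigr)'\leq-\tfrac12\tau^{-2}\norm\xi_a^2+2\norm{\dot\xi}_a^2\leq-\tfrac12\tau^{-2}\norm\xi_a^2+4\norm\chi_a^2+4G.$$
Let $\cF:=G+\frac18\tau^{-1}\norm\xi_a^2$. With the help of the two negative terms, Young's inequality yields
$$\cF'\leq C\bigl(1+M\norm{\nabla u}_2^2+H\bigr)\cF+C\bigl(\norm\beta_2^2+\norm\beta_4^2+\norm\beta_2\norm w_2\bigr).$$
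Taking the jumps into account, we conclude that
\begin{equation}\label{eq:F}
\cF(t)\leq Ce^{CI(t)}\bigl(\cF(T_0+\eta)+C_0\eta\bigr)\quad\hbox{for }t\geq T_0+\eta.
\end{equation}

\noindent\emph{Step 4: the initial layer.}
Let $t\leq T_0+\eta$. From $\norm{\dot X}_a^2\leq\norm{\sqrt\rho\,u}_2^2+\norm\beta_2\norm u_2$ and $\norm{\dot Y}_a\leq C_0$, we get $\norm{\xi(t)}_a\leq C_0\eta$. From \eqref{eq:holder}, applied to both solutions, we get $D(t)\leq C_0M\eta^{1/4}$. This proves the result for such $t$.

By \eqref{eq:GD}, it also gives $\cF(T_0+\eta)\leq C_0M^2\eta^{1/2}e^{CI(T_0+\eta)}$. Inserting this in \eqref{eq:F} and using \eqref{eq:GD} again completes the proof.
\end{proof}

\subsection{Uniqueness in Theorem \ref{thm:main}}

The assumptions are invariant under \eqref{eq:scaling}, so we may take $T=1$. Let $(\rho_1,u_1)$ and $(\rho_2,u_2)$ be two solutions with the same data, and let $X_1,X_2$ be their flows. Set
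$$q_k:=32^k,\qquad M_k:=\Theta(q_k),\qquad\eta_k:=e^{-q_k/32}.$$
As $\Theta$ is nondecreasing, \eqref{eq:osgood} implies that $\sum q_k/M_k=\infty$.

Fix a smooth, concave, nondecreasing function $\Phi\leq2$ with $\Phi(s)=s$ for $s\leq1$. With $\varrho_i$ from \eqref{eq:approx}, let $a_k:=M_k\Phi(\varrho_i/M_k)$. Then
$$\min(\varrho_i,M_k)\leq a_k\leq\min(\varrho_i,2M_k)\andf a_{k-1}\leq a_k.$$
Let $k_0$ be large and $n\geq k_0$. By \eqref{eq:tail} with $r=8$, \eqref{eq:approx} and dominated convergence, we have for all large enough $i$
$$\norm{\rho_0u_0-a_nu_{0,i}}_{\cV'}\leq\eta_n,\qquad\norm{(\rho_0-a_k)\dot X_l}_{L_2(0,1;L_2\cap L_4)}\leq\eta_k\quad(k_0\leq k\leq n,\ l=1,2).$$

We construct a comparison velocity $\bar u$, with flow $Y$, in successive stages $k=n,n-1,\dots$. Stage $n$ starts at time $0$ from $(a_n,u_{0,i})$. During stage $k$, the pair $(a_k\circ Y^{-1},\bar u)$ is a regular solution. The stage ends at time $1$, or as soon as
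\begin{equation}\label{eq:stop}
\int_{\hbox{\scriptsize stage }k}\bigl(\norm{\nabla u_1}_2^2+\norm{\nabla u_2}_2^2+\norm{\nabla\bar u}_2^2\bigr)\,dt=\frac{q_k}{2048\,C_1M_k}\cdotp
\end{equation}
In the latter case we replace $a_k$ by $a_{k-1}$, keep $\bar u$ and $Y$ unchanged, and go on.

The energy of $\bar u$ does not increase when the density is lowered. So the constant $C_0$ of Proposition \ref{p:stability}, and the sum of the left-hand sides of \eqref{eq:stop}, are bounded independently of $k_0$, $n$ and $i$. Since $\sum q_k/M_k=\infty$, we can choose $n$ so large that time $1$ is reached during some stage $k\geq k_0$.

Let $D_l$ be the distance $D$ between $(\rho_l,u_l)$ and the comparison solution. We claim that $D_l\leq\eta_k$ at the beginning of stage $k$. This holds for $k=n$. If it holds for $k$ then, throughout stage $k$, Proposition \ref{p:stability} gives
$$D_l\leq4C_0M_k^2\,e^{-q_k/256}e^{q_k/1024}\leq\tfrac12e^{-q_k/1024}=\tfrac12\eta_{k-1}.$$
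Here we used the second part of \eqref{eq:tail} and the fact that $k_0$ is large. The change of density increases $D_l$ by at most
$$C\norm{(a_k-a_{k-1})\dot Y}_{4/3}\leq C\norm{a_k-a_{k-1}}_2^{1/2}\norm{\dot Y}_{a_k}\leq C_0e^{-q_{k-1}/8}\leq\tfrac12\eta_{k-1},$$
and the claim follows.

Consequently, on the whole of $[0,1]$,
$$\norm{\rho_1u_1-\rho_2u_2}_{\cV'}+\norm{X_1-X_2}_{\min(\varrho_i,1)}\leq2\eta_{k_0-1}.$$
Let $i\to\infty$, then $k_0\to\infty$. We find that $X_1=X_2$ on $\{\rho_0>0\}$, hence $\rho_1=\rho_2$, and that $\rho_1(u_1-u_2)=0$ in $\cV'$. Testing with $u_1-u_2$ shows that $\rho_1(u_1-u_2)=0$ almost everywhere. Then \eqref{eq:weak} gives $\int_0^t\!\int\nabla(u_1-u_2):\nabla\varphi=0$ for all $\varphi\in\cV$, and so $u_1=u_2$. \qed

\section{Optimality of the condition}\label{s:sharp}

\subsection{Circular flows}

Let $(r,\theta)$ be polar coordinates. A radial density $\rho(r)$ and a velocity $u=O(t,r)x^\perp$ solve $(INS)$ as soon as
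\begin{equation}\label{eq:circ}
\rho\,O_t=O_{rr}+3r^{-1}O_r,
\end{equation}
and then $\dot u=O_tx^\perp-O^2x$. Equation \eqref{eq:circ} is a radial heat equation in $\R^4$, which we always solve by means of its semigroup. The following statement is proved in the Appendix.

\begin{proposition}\label{p:circ}
Let $O$ solve \eqref{eq:circ} with $O(0,r)=\varsigma(r)/r^2$, where
\begin{equation}\label{eq:class}
\tfrac12\min(1,r^{-\frac1{10}})\leq\rho\leq2\max(1,r^{-\frac1{10}}),\qquad|\varsigma|+r|\varsigma'|+r^2|\varsigma''|\leq A\max(r^{\frac1{10}},r^{-\frac1{10}}).
\end{equation}
For given $A$ and $T$, the functions $O$, $rO_r$ and $O_t$ are bounded by $C(1+r)^{-2/3}$ on $[1/T,T]\times\R_+$, and range in a compact set for the uniform norm. If $\rho_n\rightharpoonup\rho$ locally, with $\frac12\leq\rho\leq2$, and if $\varsigma_n\to1$ locally uniformly, then they converge to the functions associated with $(\rho,1)$.
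\end{proposition}

\subsection{A linear instability}

For $\eps\in(0,\frac12)$ and $N\geq1$, set
$$\rho_\star(r):=1+\eps\cos(N\log r)\andf\Lambda:=e^{4\pi/N}.$$
Let $u_\star=O_\star x^\perp$ be the circular flow with density $\rho_\star$ and $O_\star(0,r)=N^2/r^2$. It is invariant under \eqref{eq:scaling} with $M=1$ and $\lambda^2=\Lambda$. Writing the variation of the density as $\rho_\star'h$, the linearized system reads
\begin{equation}\label{eq:lin}
\left\{\begin{aligned}
&h_t+u_\star\cdot\nabla h=-w\cdot e_r,\\
&\rho_\star(w_t+u_\star\cdot\nabla w+w\cdot\nabla u_\star)-\Delta w+\nabla Q=-\rho_\star'h\,\dot u_\star,\qquad\div w=0.
\end{aligned}\right.
\end{equation}
For $t\geq1$, the coefficients $\nabla u_\star$ and $\rho_\star'\dot u_\star$ are bounded. So is $u_\star$, since $0\leq O_\star\leq N^2/r^2$ by the maximum principle. Hence \eqref{eq:lin} is well posed for $(h,w)\in L_2$.

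\begin{proposition}\label{p:linear}
There exist $\eps$ and $N$ such that \eqref{eq:lin} has a solution on $[1,\infty)$, with data in $L_2$, for which $t^{-2}\norm{w(t)}_2$ is unbounded.
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to one angular mode.}
Let $y:=\log r$. We look for complex solutions
$$w=\nabla^\perp(\psi e^{2i\theta}),\qquad h=2ir^{-1}\chi e^{2i\theta},\qquad\chi(t),\psi(t)\in H^1(\R_y).$$
In this proof all integrals are taken in $y$. With $(\rho,O)=(\rho_\star,O_\star)$, the system becomes
\begin{equation}\label{eq:mode}
\chi_t+2iO\chi=\psi,\qquad(\psi_t|\varphi)+b_O(\psi,\varphi)+d(\psi,\varphi)+\int\rho_y\chi\,(4O^2\bar\varphi+2iO_t\bar\varphi_y)=0,
\end{equation}
where
\begin{gather*}
(\psi|\varphi):=\int\rho(\psi_y\bar\varphi_y+4\psi\bar\varphi),\qquad d(\psi,\varphi):=\int r^{-2}(\psi_{yy}-4\psi)(\bar\varphi_{yy}-4\bar\varphi),\\
b_O(\psi,\varphi):=2i\int\rho\bigl(O(\psi_y\bar\varphi_y+4\psi\bar\varphi)-2O\psi_y\bar\varphi-(2O+O_y)\psi\bar\varphi_y\bigr).
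\end{gather*}
The domain of $d$ corresponds to $w\in H^1(\R^2)$. In this mode $|w|\leq Cr|\nabla w|$, and therefore $\int r^{-2}|\psi_{yy}|^2\leq Cd(\psi,\psi)$.

The angular velocity and the vorticity of the Oseen vortex are
$$\Omega:=r^{-2}(1-e^{-r^2})\andf\omega:=2\Omega+\Omega_y=2e^{-r^2}.$$
Let $L=L_{N,\sigma_0}$ be the generator on $H^1\times H^1$ of the autonomous system obtained from \eqref{eq:mode} by taking $O=\Omega$ and $\rho=1+\eps\cos(Ny+\sigma_0)$, and by replacing $d$ with $N^{-2}d$. Since $\int\rho_yg=-\int(\rho-1)g_y$, the operator $L$ is the sum of a nonpositive self-adjoint operator and of a bounded operator, whose norm is at most an absolute constant $C_L$.
\smallbreak\noindent\emph{Step 2: the averaged operator.}
Let $\Re\lambda>0$ and set
$$\gamma:=\lambda+2i\Omega,\qquad V:=\frac{2i\omega_y}\gamma,\qquad c:=\frac{2i\omega}\gamma+\frac{4\Omega^2}{\gamma^2}\cdotp$$
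Denote by $[\,\cdot\,]$ the mean value in a $2\pi$-periodic variable $\sigma$. For each $y$, let $Z(\sigma)$ be the mean free solution of
\begin{equation}\label{eq:cell}
\bigl[\gamma(1+\eps\cos\sigma)Z\bar\Phi+r^{-2}Z_\sigma\bar\Phi_\sigma\bigr]=[\bar\Phi\cos\sigma]\quad\hbox{for all mean free }\Phi,
\end{equation}
and let $\beta:=\eps^2[Z\cos\sigma]$. As $\Re\gamma>0$, this problem is coercive, and
\begin{equation}\label{eq:beta}
|\beta|\leq\frac{C\eps^2}{|\gamma|+r^{-2}},\qquad\bigl|\beta-\tfrac12\eps^2r^2\bigr|\leq C\eps^2r^4|\gamma|.
\end{equation}
Define $\cD(\lambda):H^1\to H^{-1}$ by the bilinear form
$$\langle\cD(\lambda)\psi,\tilde\varphi\rangle:=\int\psi_y\tilde\varphi_y+(4+V)\psi\tilde\varphi-\beta\gamma(\psi_y-c\psi)(\tilde\varphi_y-c\tilde\varphi).$$
For small $\eps$ we have $|\beta\gamma|\leq\frac12$, while $V$, $\beta\gamma c$ and $\beta\gamma c^2$ tend to $0$ as $|y|\to\infty$. So $\cD$ is an analytic family of Fredholm operators of index zero, invertible for large real $\lambda$. The set $\Sigma$ where it is not invertible is thus discrete in $\{\Re\lambda>0\}$.
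\smallbreak\noindent\emph{Step 3: $\Sigma$ is not empty if $\eps$ is small.}
Put $\lambda=-2i+\eps\ell$ with $0<\arg\ell<\pi/3$, and translate $y$ so that $s:=r^2/\eps$ equals $e^{2y}$. Locally uniformly in $\ell$, we have $|\gamma|\simeq\eps+\min(r^2,1)$, and $\gamma/\eps\to\ell-is$ as $\eps\to0$. Write $\cD=\cA_\eps-\cB_\eps$ with $\cA_\eps:=-\d_y^2+4+V$.

The function $V=-8ir^2e^{-r^2}/\gamma$ is uniformly bounded, and its argument lies in $(-5\pi/6,0)$. So $e^{5i\pi/12}\cA_\eps$ is uniformly coercive, and $\cA_\eps^{-1}$ converges strongly to the inverse of
$$\cA_0:=-\d_y^2+4-\frac{8is}{\ell-is}\cdotp$$
By \eqref{eq:beta}, we have $|\beta\gamma|+|\beta\gamma c|\leq C\eps^2$ and $|\beta\gamma c^2|\leq Cs(1+s)^{-3}+C\eps^2$. It follows that $\cB_\eps$ converges in norm to the compact operator $\cB_0$ of multiplication by $8s(\ell-is)^{-3}$. Hence $\cA_\eps^{-1}\cB_\eps\to\cA_0^{-1}\cB_0$ in norm. By analyticity, the convergence is locally uniform in $\ell$.

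In the variable $z:=-is/\ell$, the equation $\cA_0\psi=\cB_0\psi$ reads
\begin{equation}\label{eq:ode}
-(z\d_z)^2\psi+\psi+\frac{2z}{1+z}\psi=\mu\frac z{(1+z)^3}\psi\with\mu=\frac{2i}{\ell^2}\cdotp
\end{equation}
On $z>0$, minimizing the Rayleigh quotient gives an eigenvalue $\mu_1>0$ and an eigenfunction in $L_2(dz/z)$. The points $0$ and $\infty$ are regular singular points, with exponents $\pm1$ and $\pm\sqrt3$. So this eigenfunction extends holomorphically to $|\arg z|<\pi$, where it is $O(|z|)$ at $0$ and $O(|z|^{-\sqrt3})$ at infinity.

Take $\ell_1:=e^{i\pi/4}\sqrt{2/\mu_1}$. Then $s>0$ corresponds to the ray $\arg z=-3\pi/4$, so ${\rm Id}-\cA_0^{-1}\cB_0$ is not injective at $\ell_1$. It is invertible for large $|\ell|$, hence on a small circle around $\ell_1$. Suppose that ${\rm Id}-\cA_\eps^{-1}\cB_\eps$ were invertible inside that circle along a sequence $\eps\to0$. The maximum principle would bound its inverse at $\ell_1$ uniformly, and the limit would be injective. This is a contradiction.

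From now on, $\eps$ is fixed so that $\Sigma$ contains a point $\lambda_1$.
\smallbreak\noindent\emph{Step 4: the spectrum of $L$ for large $N$.}
The equation $(\lambda-L)(\chi,\psi)=(f_1,f_2)$ amounts to $\chi=(\psi+f_1)/\gamma$ and
\begin{equation}\label{eq:res}
\lambda(\psi|\varphi)+b_\Omega(\psi,\varphi)+N^{-2}d(\psi,\varphi)+4\int\rho_y\frac{\Omega^2}\gamma\psi\bar\varphi=\langle F,\bar\varphi\rangle,
\end{equation}
with $\norm F_{H^{-1}}\leq C\norm{(f_1,f_2)}_{H^1}$. Every $F$ arises in this way, with $f_1=0$.

Take $\varphi=\psi$ and the real part. In $b_\Omega$, only the term with $\Omega_y$ remains. In the last term, write $\rho_y=\eps N^{-1}\d_y^2\sin(Ny+\sigma_0)$ and integrate by parts twice. This bounds it by
$$CN^{-1}\norm\psi_{H^1}^2+CN^{-1}d(\psi,\psi)^{1/2}\norm{r\Omega^2\psi}_{L_2}.$$
Since $|\Omega_y|+r\Omega^2\leq Ce^{-|y|}$, we obtain, for $N$ large and locally uniformly in $\Re\lambda>0$,
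\begin{equation}\label{eq:garding}
\norm\psi_{H^1}^2+N^{-2}d(\psi,\psi)\leq C\norm F_{H^{-1}}^2+C\norm{e^{-|y|}\psi}_{L_2}^2.
\end{equation}

Now let $N\to\infty$, with arbitrary phases. Assume that $\lambda_N\to\lambda$, that $F_N\to F$ in $H^{-1}$, and that solutions $\psi_N$ of \eqref{eq:res} converge weakly to $\psi$ in $H^1$. We claim that
\begin{equation}\label{eq:homog}
\cD(\lambda)\psi=F/\gamma.
\end{equation}
By \eqref{eq:garding} and \cite[Proposition 1.14]{All}, up to extraction, $\d_y\psi_N$ and $N^{-1}\d_y^2\psi_N$ two-scale converge locally to $\psi_y+W(y,\sigma)$ and $W_\sigma$, where $[W]=0$. Test \eqref{eq:res} with $\varphi+N^{-1}\varphi_1(y,Ny+\sigma_0)$, and put $\Phi:=\d_\sigma\varphi_1$. The terms of the limit that contain $\Phi$ give
$$\bigl[\gamma(1+\eps\cos\sigma)W\bar\Phi+r^{-2}W_\sigma\bar\Phi_\sigma\bigr]=-\eps\gamma(\psi_y-c\psi)[\bar\Phi\cos\sigma].$$
By \eqref{eq:cell}, we thus have $J:=\eps[W\cos\sigma]=-\beta\gamma(\psi_y-c\psi)$. The terms that contain $\varphi$ give
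$$\int\gamma(\psi_y\bar\varphi_y+4\psi\bar\varphi)-4i\Omega\psi_y\bar\varphi-2i\omega\psi\bar\varphi_y+J\Bigl(\gamma\bar\varphi_y-4i\Omega\bar\varphi-\frac{4\Omega^2}\gamma\bar\varphi\Bigr)=\langle F,\bar\varphi\rangle.$$
Substitute $\bar\varphi=\tilde\varphi/\gamma$. The integrand becomes
$$\psi_y\tilde\varphi_y+4\psi\tilde\varphi-2i\omega(\psi\tilde\varphi/\gamma)_y+J(\tilde\varphi_y-c\tilde\varphi),$$
and an integration by parts gives \eqref{eq:homog}.

We draw two consequences, valid for all large $N$ and all $\sigma_0$.

(a) \emph{The resolvent of $L$ is uniformly bounded on any given compact subset of $\{\Re\lambda>0\}\setminus\Sigma$.} Indeed, if $\norm{\psi_N}_{H^1}=1$ and $F_N\to0$, then $\psi=0$ by \eqref{eq:homog}, which contradicts \eqref{eq:garding}. This gives the a priori bound. Invertibility follows by continuation from large real $\lambda$.

(b) \emph{The operator $L$ has spectrum in any given small disc around $\lambda_1$.} Otherwise, (a) and the maximum principle would bound the resolvent at $\lambda_1$ along a sequence. By \eqref{eq:homog}, $\cD(\lambda_1)$ would be onto, hence invertible.

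Choose $0<\nu_1<\nu_2<\Re\lambda_1$ such that $\Sigma$ does not meet $\{\nu_1\leq\Re\lambda\leq\nu_2,\ |\Im\lambda|\leq2C_L\}$. The resolvent of $L$ is uniformly bounded there, and also wherever ${\rm dist}(\lambda,\R_-)\geq2C_L$. Let $P_L$ be the Riesz projector on the part of the spectrum in $\{\Re\lambda>\nu_2\}$. It is nonzero by (b), and contour integration gives
\begin{equation}\label{eq:dich}
\norm{P_L}\leq C,\qquad\norm{e^{-TL}P_L}\leq Ce^{-\nu_2T},\qquad\norm{e^{TL}({\rm Id}-P_L)}\leq Ce^{\nu_1T}\quad(T\geq1).
\end{equation}

\noindent\emph{Step 5: back to the time dependent system.}
Let $\tau(t):=4t/N^2$. After rescaling, apply Proposition \ref{p:circ} to the densities $1+\eps\cos(N\log r+\sigma_0)$, which converge weakly to $1$. Uniformly in $t>0$, we find that
$$\tau O_\star(t,\sqrt{4t}\,\cdot)\to\Omega\ \hbox{ in }W^{1,\infty}(\R_y)\ \hbox{ as }N\to\infty,\qquad\tau^2|\d_tO_\star|\leq CN^{-2}.$$
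Since $|\rho_y|\leq N$, the unknown $U:=(\chi/\tau,\psi)$ satisfies $\tau U_t=(L(t)+o(1))U$. Here $L(t)$ is conjugate to some $L_{N,\sigma_0}$ by a translation in $y$, and $o(1)$ stands for bounded operators whose norm tends to $0$ as $N\to\infty$, uniformly in $t$.

Fix $T$ large, and let $t':=t+T\tau(t)$. The propagator from $t$ to $t'$ is $e^{TL(t)}+o(1)$. Moreover $(t/t')L(t')=L(t)+o(1)$, because the unbounded parts coincide. Hence $P_{L(t')}=P_{L(t)}+o(1)$. By \eqref{eq:dich}, if $T$ and then $N$ are large enough, the condition
$$\norm{({\rm Id}-P_{L(t)})U(t)}\leq\norm{P_{L(t)}U(t)}$$
propagates from $t$ to $t'$, and its right-hand side at least doubles. As $t'/t=1+4T/N^2$, for large $N$ we get a solution with $\norm{U(t)}\geq t^3$ along a sequence $t\to\infty$.

Finally, $|\d_yO_\star|\leq C_N/t$, so the first equation of \eqref{eq:mode} gives
$$\norm{\chi(t)}_{H^1}\leq C_N(1+\log t)\Bigl(\norm{\chi(1)}_{H^1}+\int_1^t\norm\psi_{H^1}\Bigr).$$
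So $\norm{w(t)}_2\simeq\norm{\psi(t)}_{H^1}$ cannot be $O(t^2)$. It remains to take the real or the imaginary part.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

The parameters $\eps$ and $N$ are now fixed, and constants may depend on them.
\smallbreak\noindent\emph{Step 1: the data.}
Replacing $m$ by $\min(m,\log^2(e/s))$, we may assume that $m$ belongs to all the spaces $L_r(0,1)$. The function $g_0(y):=1/m(\min(1,\pi e^{2y}))$ is bounded, nondecreasing and integrable at $-\infty$. For $\kappa\leq1/10$ to be chosen, define $\vartheta$ by
$$\frac1{\vartheta(e^y)}:=\int_\R\frac{g_0(y+y')}{\cosh\kappa y'}\,dy'.$$
Then $\vartheta$ is smooth, nonincreasing and bounded away from zero, and
$$2\vartheta(r)\leq m(\min(1,\pi r^2)),\quad\int_0^1\frac{dr}{r\vartheta}<\infty,\quad|(r\d_r)^l\vartheta^{-1}|\leq\kappa^l\vartheta^{-1}\quad(l=1,2).$$
Let $\zeta$ be a smooth cut-off, equal to $1$ on $[0,1]$, and set
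$$\rho_0:=\vartheta\rho_\star\andf u_0:=N^2\,\frac{\zeta(r/R)}{\vartheta(r)}\,\frac{x^\perp}{r^2}\cdotp$$
We have $\rho_0^*\leq m$. Decomposing $u_0$ into dyadic annuli, and using that $0<-1+2/p<1$, we get
$$\norm{u_0}_{\dot B^{-1+2/p}_{p,1}}+\norm{\sqrt{\rho_0}\,u_0}_2^2\leq C\int_0^{CR}\frac{dr}{r\vartheta}\cdotp$$
Once $\kappa$ is fixed, this is as small as we wish for small $R$. A first solution is the circular flow $(\rho_0,\bar u)$.

Let $r_j:=\Lambda^{-j/2}$ and $t_j:=\vartheta(r_j)r_j^2$. We call \emph{frame $j$} the rescaling \eqref{eq:scaling} with $\lambda=r_j$ and $M=\vartheta(r_j)$. It sends time $t_j$ to $1$. Let $\bar u^n=O^nx^\perp$ be the circular flow with initial velocity $u_0$ and with the bounded density $\rho_0^n:=\min(\vartheta,\vartheta(r_n))\rho_\star$.

In any frame $j\leq n$, its data satisfy \eqref{eq:class} uniformly. As $\kappa\to0$ and $r_j/R\to0$, the rescaled density tends to $\rho_\star$ in $W^{1,\infty}_{loc}(0,\infty)$, and the rescaled $O^n$ tends to $O_\star$ in the sense of Proposition \ref{p:circ}.
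\smallbreak\noindent\emph{Step 2: perturbations.}
At time $t_n$, take $h,w\in C_c^\infty(\R^2\setminus\{0\})$ with $\div w=0$ and $|h|\leq r/2$. Solve $(INS)$ from the data $(\rho_0^n(r+h),\bar u^n+w)$. The density is bounded from above and below and the velocity is in $H^1$, so the solution $(\rho,u)$ is global and strong \cite{PZZ}.

For $t\geq t_n$, let $w:=u-\bar u^n$, and define $h$ by requiring that $r+h$ be transported by $u$. Then $\rho=\rho_0^n(r+h)$, we have $|\{r+h<r'\}|\leq4\pi r'^2$ for all $r'>0$, and
\begin{equation}\label{eq:pert}
\left\{\begin{aligned}
&h_t+u\cdot\nabla h=-w\cdot e_r,\\
&\rho(w_t+u\cdot\nabla w+w\cdot\nabla\bar u^n)-\Delta w+\nabla Q=-(\rho-\rho_0^n)\,\dot{\bar u}^n.
\end{aligned}\right.
\end{equation}
Moreover $|\rho-\rho_0^n|\leq C\rho|h|/r$. For $|h|\leq r/2$, this follows from $|r\d_r\log\rho_0^n|\leq C$. Otherwise, it follows from $\rho_0^n\leq C\rho\,(1+|h|/r)^\kappa$. Set
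$$f^2:=\int\rho\bigl(|w|^2+t^{-2}h^2\bigr)\andf g:=\bigl\|\bigl(tr|O^n_r|+t^2|O^n|^2+t^2|O^n_t|\bigr)\sqrt\rho\,w\bigr\|_2.$$
Testing \eqref{eq:pert} with $\rho h$ and $w$ gives
\begin{equation}\label{eq:fg}
t(f^2)'+2t\norm{\nabla w}_2^2\leq2f^2+Cfg,\qquad\hbox{hence}\qquad(f/t)'\leq Cg/t^2.
\end{equation}
These relations keep their form in every frame, $h$ being rescaled as a length. Let
$$Z_j:=\sqrt\rho\,(h,w)\quad\hbox{at time $1$ in frame $j$},\qquad\hbox{so that}\qquad\norm{Z_j}_2=\sqrt{\vartheta(r_j)}\,f(t_j).$$
In frame $j$ we have $g\leq Cf$ on bounded subintervals of $[1,\infty)$. Hence $\norm{Z_{j-1}}_2\leq C\norm{Z_j}_2$.
\smallbreak\noindent\emph{Step 3: linearization.}
Consider a sequence of such perturbations, of frames $j\leq n$ and of numbers $\eta>0$, along which
\begin{equation}\label{eq:seq}
\kappa\to0,\qquad r_j/R\to0,\qquad\eta\to0,\qquad Z_j/\eta\rightharpoonup z\ \hbox{ in }L_2.
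\end{equation}
We work in frame $j$, on a fixed interval $[1,T]$, and set $(\hat h,\hat w):=(h,w)/\eta$. We claim that $\sqrt\rho\,(\hat h,\hat w)$ converges weakly in $L_2$, uniformly in time, to $\sqrt{\rho_\star}$ times the solution of \eqref{eq:lin} with data $z/\sqrt{\rho_\star}$. We also claim that $g/\eta$ converges in $L_2(1,T)$ to the corresponding quantity for \eqref{eq:lin}.

By \eqref{eq:fg}, $\sqrt\rho\,(\hat h,\hat w)$ is bounded in $L_\infty(L_2)$ and $\nabla\hat w$ in $L_2(L_2)$. Furthermore,
$$\tfrac12(1+r+|h|)^{-1/10}\leq\rho\leq2+2(r+h)^{-1/10}.$$
It follows that, uniformly in time, $h\to0$ locally in measure, $1/\rho$ is bounded in $L_{3,loc}$, and $\rho\to\rho_\star$ in $L_{8,loc}$. So $\hat w$ is bounded in $L_\infty(L_{3/2,loc})\cap L_2(H^1_{loc})$.

Write \eqref{eq:pert} in conservative form. It shows that $\int\rho\hat h\varphi$ and, for divergence free $\varphi$, $\int\rho\hat w\cdot\varphi$ are equicontinuous in time when $\varphi\in C_c^\infty$. After extraction they converge uniformly. Any weak limit of $\sqrt\rho\,\hat w(t)$ has the form $\sqrt{\rho_\star}\,v$ with $v\in L_2$ divergence free, and such a $v$ is determined by the integrals $\int\rho_\star v\cdot\varphi$. Hence $\hat w(t)$ converges weakly for every $t$. Thanks to the gradient bound, $\hat w$ converges strongly in $L_2(L_{4,loc})$.

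Finally, $(\rho-\rho_0^n)/(\rho h)$ is bounded by $C/r$ and tends to $\rho_\star'/\rho_\star$ locally in measure. We may thus pass to the limit in \eqref{eq:pert}. The convergence of $g/\eta$ follows from the uniform convergence and decay of the weight. This proves the claim.
\smallbreak\noindent\emph{Step 4: an invariant cone.}
Let $\cU$ be the linear map acting on $z=\sqrt{\rho_\star}\,(h,w)$ that solves \eqref{eq:lin} from time $1$ to time $\Lambda$ and rescales the result back to time $1$. Inequality \eqref{eq:fg} and the compactness argument of Step 3 also apply to \eqref{eq:lin}. They show that $\limsup\norm{\cU z_l}_2\leq\Lambda$ for every sequence $z_l\rightharpoonup0$ in the unit ball. So the essential spectral radius of $\cU$ is at most $\Lambda$. By Proposition \ref{p:linear}, its spectral radius is at least $\Lambda^2$.

Choose $\Lambda<\Lambda_1<\Lambda_2<\Lambda^2$ such that no point of the spectrum has its modulus in $[\Lambda_1,\Lambda_2]$. The spectral projector $\Pi$ on the outer part is real, nonzero and of finite rank. We extend it to $L_2(\R^2;\R^3)$ by composing with the orthogonal projector on the domain of $\cU$.

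\emph{For every large enough $A$, there exist $k\geq1$ and $\kappa_0>0$ with the following property. If $\kappa\leq\kappa_0$, $r_j\leq\kappa_0R$, $j\leq n$ and $0<\norm{\Pi Z_j}_2\leq\kappa_0$, then}
\begin{equation}\label{eq:cone}
\norm{Z_j}_2\leq A\norm{\Pi Z_j}_2\quad\Longrightarrow\quad\left\{\begin{aligned}&\norm{Z_{j-k}}_2\leq A\norm{\Pi Z_{j-k}}_2,\\&\norm{\Pi Z_{j-k}}_2\geq\Lambda_1^k\norm{\Pi Z_j}_2.\end{aligned}\right.
\end{equation}

To see this, fix $A$ and $k$ and suppose that no $\kappa_0$ works. We obtain a sequence of counterexamples satisfying \eqref{eq:seq} with $\eta=\norm{\Pi Z_j}_2$. Then $\norm{\Pi z}_2=1$, $\norm z_2\leq A$ and $t_{j-k}/t_j\to\Lambda^k$. By Step 3,
$$\norm{\Pi Z_{j-k}}_2/\eta\to\alpha:=\norm{\cU^k\Pi z}_2\geq\Lambda_2^k/C.$$
For $0\leq l\leq k$ we have $\norm{\cU^lz}_2\leq C\Lambda_2^{l-k}\alpha+CA\Lambda_1^l$. Hence, by \eqref{eq:fg} and Step 3,
$$\limsup\norm{Z_{j-k}}_2/\eta\leq A\Lambda^k+C\sum_{l<k}\Lambda^{k-l}\norm{\cU^lz}_2\leq C'\alpha+C'A\Lambda_1^k,$$
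where $C$ and $C'$ do not depend on $A$ or $k$. If $A\geq2C'$ and $k$ is large, the right-hand side is smaller than $A\alpha$, and $\alpha>\Lambda_1^k$. This is a contradiction.
\smallbreak\noindent\emph{Step 5: the second solution.}
By density, there are $h_1,w_1\in C_c^\infty(\R^2\setminus\{0\})$ with $\div w_1=0$ and $\Pi(\sqrt{\rho_\star}\,(h_1,w_1))\neq0$. In frame $n$, start the perturbation from $s(h_1,w_1)$ with $0\leq s\leq s_0$. If $s_0$ and $\kappa$ are small and $A$ is large, then $\norm{Z_n}_2\leq A\norm{\Pi Z_n}_2$ and $\norm{\Pi Z_n}_2\geq s/A$.

We now fix such an $A$, then $k$ and $\kappa_0$ from Step 4, then $\kappa\leq\kappa_0$, then $R$, and finally $j_0$ with $r_{j_0}\leq\kappa_0R$. Let $\eta:=\min(\kappa_0,s_0/A)$ and $n\in j_0+k\mathbb N$. For fixed $n$, each $Z_j$ depends weakly continuously on $s$. This follows from Proposition \ref{p:compact}, from the uniqueness in Theorem \ref{thm:main} and from the stability of transport equations. We may therefore choose $s$ so that
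$$\max\bigl\{\norm{\Pi Z_j}_2:\ j=n,n-k,\dots,j_0\bigr\}=\eta.$$
Denote the corresponding objects by $\rho^n,u^n,f_n,g_n$. By \eqref{eq:cone}, the maximum is attained at $j_0$, and $\norm{Z_j}_2\leq A\eta\Lambda_1^{j_0-j}$. In the original variables this gives, for these values of $j$ and with constants independent of $n$,
\begin{equation}\label{eq:final}
f_n(t_{j_0})/t_{j_0}\geq c>0\andf f_n(t_j)/t_j\leq C(\Lambda/\Lambda_1)^j.
\end{equation}

At time $t_n$, the pairs $(\rho^n,u^n)$ and $(\rho_0^n,\bar u^n)$ differ only in a ball of radius $Cr_n$. In this ball $\rho^n\leq C\rho_0$, and both energies are at most $C/\vartheta(r_n)$, which tends to $0$. Besides, $\rho_0^n\bar u^n(t_n)\to\rho_0u_0$ in $\cV'$ by \eqref{eq:holder}. So Proposition \ref{p:compact} provides a limit $(\rho,u)$. It is a global finite energy solution with data $(\rho_0,u_0)$, and it satisfies \eqref{eq:energy}.

Suppose that $u=\bar u$. The flows $\bar u^n$ converge to $\bar u$, by uniqueness of energy solutions for the linear equation \eqref{eq:circ}. By Proposition \ref{p:circ}, this convergence is locally uniform for $t>0$. Hence $\sqrt{\rho^n}(u^n-\bar u^n)\to0$ in $L_{2,loc}$, and $g_n\to0$ in $L_2(t_j,t_{j_0})$ for each $j$. Integrating \eqref{eq:fg} between $t_j$ and $t_{j_0}$ and using \eqref{eq:final}, we get $c\leq C(\Lambda/\Lambda_1)^j$ for arbitrarily large $j$. This is absurd, so $u\neq\bar u$. \qed

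\appendix
\section{}

We prove Proposition \ref{p:circ}. The operator $\rho^{-1}\Delta$ generates a symmetric Markov semigroup $P_t$ on $L_2(\R^4,\rho\,dx)$. By \cite[Chap. III, Theorem 1]{Stein}, it is contractive and analytic on $E:=L_{3/2}(\R^4,\rho\,dx)$, with universal constants.

Using a cut-off at $r\simeq1$, write $O(0)=O^1+O^2$, where $O^1$ is compactly supported and $O^2$ vanishes near $0$. By \eqref{eq:class}, both $O^1$ and $\rho^{-1}\Delta O^2$ are bounded in $E$. Since
$$O(t)=P_tO^1+O^2+\int_0^tP_s(\rho^{-1}\Delta O^2)\,ds,$$
the function $O-O^2$ is bounded in $E$ for $t\leq T$. So is $\d_t^lO$ for $t\geq1/T$ and each $l\geq1$. For all $l\geq0$, the equation gives
\begin{equation}\label{eq:radial}
r^3\d_r\d_t^lO(t,r)=\int_0^r\rho\,\d_t^{l+1}O\,s^3\,ds.
\end{equation}
By H\"older's inequality, the right-hand side is at most $C\max(r^{4/3},r^{13/10})$. For $r\geq1$, integrating from infinity yields
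$$|\d_t^lO|+r|\d_r\d_t^lO|\leq Cr^{-2/3}.$$
For $r\leq1$, we first obtain $|\d_t^lO|\leq Cr^{-7/10}$. Inserting this in \eqref{eq:radial} gives $|\d_r\d_t^lO|\leq Cr^{1/5}$. The announced bounds follow. Compactness follows from \eqref{eq:radial} and Ascoli's theorem.

For the last assertion, we pass to the limit in the identity $\rho_n(O_n(t)-O_n(0))=\Delta\int_0^tO_n$. Let $U$ be the time integral of the difference between any limit and the solution associated with $(\rho,1)$. Then $\rho U_t=\Delta U$, $U(0)=0$ and $U_t\in L_\infty(0,T;L_{3/2}(\R^4))$. Multiplying by $|U|^{-1/2}U$ shows that $U=0$. \qed

\end{document}
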